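\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{deff}{Definition}
\newtheorem{exa}{Example}
\newtheorem{theo}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{rema}{Remark}
\newcommand{\heading}[1]{\par\vspace{0.9cm}\centerline{\Large #1}\nopagebreak\vspace{0.3cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Schr\"odinger Operators on Graphs with Tails}
\centerline{and}
\centerline{\Large Linear Duality}

\vspace{0.6cm}

{\bf Introduction}. Lagrangian planes entered spectral theory as a language
for selfadjoint boundary conditions. In 1997 S.P.~Novikov found them in
scattering on graphs \cite{N97}. The main theorem of his paper \cite{N}
(Theorem~3 there) says that, on a graph with $k$ tails, the asymptotic values
of the solutions of $L\psi=\lambda\psi$ fill a Lagrangian plane $T_\lambda$ in
a symplectic space of dimension $2k$, for every complex $\lambda$.

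This contains two assertions: the symplectic form vanishes on $T_\lambda$, and
$\dim T_\lambda=k$. The proof in \cite{N} treats the first. It builds the
Wronskian as a 1-chain, shows that this chain is a cycle, and then uses the
homology of the graph. The dimension is addressed in \cite{N99} by a count of
equations, given without details. Some care is needed there, because a nonzero
solution may vanish in all tails (see Example~1). For metric graphs and real
$\lambda$, M.~Harmer \cite{H} also proceeds in two steps, and obtains the
dimension from symplectic reduction. The analogous fact for finite networks is
in D.~Jekel's work \cite[Section 8]{J}.

Here we prove the equality $T_\lambda=T_\lambda^\perp$ directly, which gives
both assertions at once. We cut off a free solution, apply $L-\lambda$ to it,
and use the fact that a linear subspace is determined by the functionals
vanishing on it. No homology, rank count or reduction theorem is needed, and
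no value of $\lambda$ is treated separately.

The idea has a model in extension theory. The Cauchy data of a symmetric
operator with closed range in a Hilbert space form a Lagrangian subspace,
because the range is the orthogonal complement of the kernel of the adjoint;
see B.~Booss-Bavnbek and K.~Furutani \cite[Proposition 3.5]{BF}, and also
\cite[Section 14]{P}. That result does not apply as stated, since our
solutions need not be square summable and $\lambda$ need not be real. We
borrow its scheme and replace the Hilbert space by the pairing of finitely
supported functions with arbitrary ones, where no closedness has to be
checked. Duality of this kind is also known for harmonic functions on graphs
\cite[Section 5]{T}. None of the cited results is used in the proofs below.

\heading{Graphs with Tails and Asymptotic Vectors}

Let $\Gamma$ be a finite graph with $k$ half-lines (tails) attached. Let $X$
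be either its set of vertices or its set of edges; the two cases will not
differ. We call the elements of $X$ {\bf sites}. All but finitely many sites
lie in the tails and have labels $(j,n)$, where $1\le j\le k$ and $n\ge0$.

Consider an operator on the space of all complex functions on $X$,
$$(L\psi)_x=\sum_y b_{xy}\psi_y,\qquad b_{xy}=b_{yx},$$
with finitely many nonzero coefficients in each row. We assume that for some
$N\ge 0$
\begin{equation}\label{free}
(L\psi)_{j,n}=\psi_{j,n-1}+\psi_{j,n+1}\qquad (n>N,\ 1\le j\le k).
\end{equation}
This includes all the vertex and edge operators of \cite[Theorem 3]{N}. We do
not need $L$ to be real or of second order, nor $\Gamma$ to be connected.

Fix $\lambda\in\mathbb C$ and put $A=L-\lambda$. A {\bf solution} is any
function $\psi$ on $X$ with $A\psi=0$.

\begin{deff}
The {\bf Asymptotic Space} $H^{2k}$ consists of all families
$h=(h_{j,n})$, $1\le j\le k$, $n\in\mathbb Z$, satisfying the free equation
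$h_{j,n-1}+h_{j,n+1}=\lambda h_{j,n}$. It carries the bilinear form
\begin{equation}\label{form}
\langle g,h\rangle=\sum_{j=1}^k\,(g_{j,n}h_{j,n+1}-g_{j,n+1}h_{j,n}).
\end{equation}
\end{deff}

A vector $h$ is determined by its values at any two consecutive levels, and
these values are arbitrary. Substituting the free equation for $g_{j,n+1}$ and
$h_{j,n+1}$ shows that (\ref{form}) does not depend on $n$. For $n=0$ it is
the standard symplectic form in the coordinates $h_{j,0},h_{j,1}$. These are
the coordinates in the basis $C_j,S_j$ of \cite{N}, so we have the same
symplectic space as there.

\begin{deff}
By (\ref{free}), each solution $\psi$ agrees for $n\ge N$ with a unique vector
$\psi^{as}\in H^{2k}$. These vectors form the {\bf Space of Scattering Data}
$T_\lambda$.
\end{deff}

\begin{exa}\rm
Counting equations and unknowns does not by itself give $\dim T_\lambda\ge k$.
Attach one tail to the vertex $0$ of a triangle $0PQ$. Take $N=0$,
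$\lambda=0$, write $s=\psi_P+\psi_Q$, and put
$$(L\psi)_0=\psi_1+s,\qquad (L\psi)_P=\psi_0+s,\qquad (L\psi)_Q=c\,\psi_0+s.$$
For every $c$ we have three equations in four unknowns. If $c\ne1$, they force
$\psi_0=\psi_1=0$, so $T_0=0$. Only in the symmetric case $c=1$ is $T_0$ a
line.
\end{exa}

\heading{Lagrangian Property and Scattering}

\begin{theo}[Novikov]
For every $\lambda\in\mathbb C$ we have $T_\lambda=T_\lambda^\perp$ with
respect to the form (\ref{form}). That is, $T_\lambda$ is a Lagrangian
subspace of $H^{2k}$, and in particular has dimension $k$.
\end{theo}

Proof. Let $F$ be the space of finitely supported functions on $X$, with its
basis of delta functions $\delta_x$. The linear functionals on $F$ are the
maps $u\mapsto(\psi,u)=\sum_x\psi_xu_x$, where $\psi$ is an arbitrary function
on $X$. The symmetry of $L$ gives $(\psi,A\delta_x)=(A\psi)_x$. Hence
{\bf the functionals vanishing on the subspace $AF\subset F$ are exactly the
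solutions.}

For $h\in H^{2k}$, let $\hat h$ be the function equal to $h_{j,n}$ at the
sites $(j,n)$ with $n>N$, and to zero at all other sites. By (\ref{free}) and
symmetry, $A\hat h$ is concentrated on the two sides of the cut:
$$A\hat h=\sum_j\,(h_{j,N+1}\,\delta_{j,N}-h_{j,N}\,\delta_{j,N+1})\in F.$$
So $(\psi,A\hat h)=\langle\psi^{as},h\rangle$ for every solution $\psi$. Now
\begin{equation}\label{chain}
\begin{aligned}
h\in T_\lambda
&\iff \hat h-u\ \text{ is a solution for some } u\in F\\
&\iff A\hat h\in AF\\
&\iff (\psi,A\hat h)=0\ \text{ for every solution }\psi\\
&\iff h\in T_\lambda^\perp .
\end{aligned}
\end{equation}
The first line holds because a solution has asymptotic vector $h$ exactly when
it agrees with $\hat h$ outside a finite set. The third holds because a vector
lies in a subspace exactly when every functional vanishing on the subspace
vanishes on that vector. This proves the theorem.

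\begin{rema}\rm
The two-step argument can also be freed from homology and completed. One
proves isotropy by Green's formula. One then truncates the graph, compares the
kernel and cokernel of the resulting rectangular system, identifies the dual
of the cokernel with the solutions vanishing in all tails, and subtracts the
dimension of these solutions. The chain (\ref{chain}) replaces all these
steps. Read downwards, it gives isotropy. Read upwards, it continues every
vector of $T_\lambda^\perp$ to a solution on $\Gamma$. Whether the
continuation is unique never matters.
\end{rema}

The Scattering Matrix is introduced in \cite{N} for planes in generic
position. The full statement of Theorem~1 shows that it exists throughout the
open zone $-2<\lambda<2$, including the embedded eigenvalues. For other
treatments of this matrix see \cite{VB,CG}. Write $\lambda=2\cos\theta$ with
$0<\theta<\pi$, and introduce coordinates $\alpha,\beta\in\mathbb C^k$ on
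$H^{2k}$ by
$$h_{j,n}=\alpha_je^{in\theta}+\beta_je^{-in\theta}.$$

\begin{corr}
If $L$ is real and $-2<\lambda<2$, then $T_\lambda$ is the graph
$\beta=S\alpha$ of a unitary symmetric matrix $S$.
\end{corr}

Proof. In these coordinates
$\langle h,h'\rangle=-2i\sin\theta\,(\alpha^t\beta'-\beta^t\alpha')$. Let
$h\in T_\lambda$. Since $A$ is real, $\bar h\in T_\lambda$, and the
coordinates of $\bar h$ are $(\bar\beta,\bar\alpha)$. The equality
$\langle h,\bar h\rangle=0$ reads $|\alpha|=|\beta|$. So the map
$h\mapsto\alpha$ is injective on $T_\lambda$, and it is bijective because
$\dim T_\lambda=k$. Thus $\beta=S\alpha$, where $S$ preserves lengths.
Finally, $\langle h,h'\rangle=0$ on $T_\lambda$ means that
$\alpha^t(S-S^t)\alpha'=0$ for all $\alpha,\alpha'$. This proves the
corollary.

\heading{Appendix: Higher Order. Wronskians}

1. {\bf Higher order operators.} The same proof works for the thicker tails
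considered in \cite{N99}, and the coefficients need not have limits at
infinity. Let $X$ be the disjoint union of a finite set and of layers
$X_0,X_1,\ldots$, each with $m$ sites. Write $\psi_n\in\mathbb C^m$ for the
restriction of $\psi$ to $X_n$. Suppose that $L$ is symmetric, has finite
rows, and satisfies
$$(L\psi)_n=B_{n-1}^t\psi_{n-1}+V_n\psi_n+B_n\psi_{n+1}\qquad(n\ge1),$$
with invertible matrices $B_0,B_1,\ldots$. An operator of order $2r$ on
$l$-component functions, with invertible leading coefficients in its $k$
tails, takes this form with $m=krl$. It suffices to group $r$ consecutive
points of every tail into one layer; then $B_n$ is block triangular, with the
leading coefficients on its diagonal.

Let $H$ be the space of sequences $(h_n)_{n\ge0}$ satisfying
$(Lh)_n=\lambda h_n$ for $n\ge1$. Any two consecutive terms serve as
coordinates on $H$, and
$$\langle g,h\rangle=g_0^tB_0h_1-h_0^tB_0g_1$$
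is a nondegenerate skew form on it.

\begin{theo}
For every $\lambda\in\mathbb C$, the restrictions $\psi^{as}$ of the solutions
to the layers form a Lagrangian subspace of $H$, of dimension $m$.
\end{theo}

Proof. Let $\hat h$ equal $h_n$ on $X_n$ for $n\ge1$, and zero elsewhere. Then
$A\hat h$ equals $B_0h_1$ on $X_0$, equals $-B_0^th_0$ on $X_1$, and vanishes
elsewhere. Thus $(\psi,A\hat h)=\langle\psi^{as},h\rangle$, and the chain
(\ref{chain}) applies without change.

\vspace{0.3cm}

2. {\bf Wronskians.} The cycle property \cite[Theorems 1 and 2]{N} was not
needed above. For completeness we recall Novikov's argument for it, with no
claim of novelty. For two solutions $\phi,\psi$ put
$w_{xy}=b_{xy}(\phi_x\psi_y-\psi_x\phi_y)$. Then
$$w_{xy}=-w_{yx},\qquad \sum_yw_{xy}=\phi_x(A\psi)_x-\psi_x(A\phi)_x=0.$$
For a second order vertex operator, these identities say that $w$ is a
1-cycle. Now let the sites be the $q$-simplices of a locally finite complex,
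$q\ge1$, interacting only through common $(q-1)$-faces. For such a face $f$ of
$x$ put $W_{x,f}=\sum_{y\supset f}w_{xy}$. Two distinct sites share at most
one such face, so $\sum_{f\subset x}W_{x,f}=\sum_yw_{xy}=0$. Skew symmetry
gives $\sum_{x\supset f}W_{x,f}=0$. For $q=1$ the first equality makes $W$ a
1-chain, and the second makes it a cycle.

\begin{thebibliography}{99}

\bibitem{N97} S.P.~Novikov, The Schr\"odinger operator on graphs and topology,
Russian Math. Surveys 52:6 (1997), 1320--1321.

\bibitem{N} S.P.~Novikov, Schrodinger operators on graphs and symplectic
geometry, arXiv:math-ph/0004013.

\bibitem{N99} S.P.~Novikov, Discrete Schrodinger operators and topology,
arXiv:math-ph/9903025.

\bibitem{H} M.~Harmer, Hermitian symplectic geometry and the factorisation of
the scattering matrix on graphs, arXiv:math-ph/0703031.

\bibitem{J} D.~Jekel, Layering $\partial$-graphs and networks,
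arXiv:1601.00247.

\bibitem{BF} B.~Booss-Bavnbek, K.~Furutani, The Maslov index: a functional
analytical definition and the spectral flow formula, Tokyo J. Math. 21 (1998),
1--34.

\bibitem{P} M.~Prokhorova, Family index for Fredholm extensions of
semi-Fredholm operators, arXiv:2401.16060.

\bibitem{T} M.~Tointon, Characterisations of algebraic properties of groups in
terms of harmonic functions, arXiv:1409.6326.

\bibitem{VB} M.~Varbanov, T.A.~Brun, Quantum scattering theory on graphs with
tails, Phys. Rev. A 80 (2009), 052330.

\bibitem{CG} A.M.~Childs, D.~Gosset, Levinson's theorem for graphs II,
arXiv:1203.6557.

\end{thebibliography}

\end{document}
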